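# A short proof of Neumann's theorem on the extended Bloch group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann proved that $H_3(\mathrm{PSL}_2(\mathbb C);\mathbb Z)$ is isomorphic to the extended Bloch group, and that the Rogers dilogarithm then computes the Cheeger–Chern–Simons class. We prove both statements directly, using only textbook results. The dilogarithm formula follows by applying Stokes' theorem three times. The isomorphism is read off from the orbit spectral sequence of a complex of logarithmic configurations. Neither the Bloch–Wigner sequence nor Dupont's formula is used.

## 1. Introduction

### The theorem

Group homology is that of discrete groups, with integer coefficients. Exterior powers are over $\mathbb Z$. Put $G=\mathrm{PSL}_2(\mathbb C)$. We recall the definitions of [N, §2].

Cut $\mathbb C\setminus\{0,1\}$ along $(-\infty,0)$ and $(1,\infty)$. Take one copy for each $(p,q)\in\mathbb Z^2$, and glue the copies so that
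$$w_0=\log z+p\pi i,\qquad w_1=-\log(1-z)+q\pi i$$
are continuous. This gives a $\mathbb Z^2$-cover $\widehat{\mathbb C}$ of $\mathbb C\setminus\{0,1\}$, with points $(z;p,q)$. The parities of $p$ and $q$ are locally constant. A point is determined by $(w_0,w_1)$, since $2z=1+e^{2w_0}-e^{-2w_1}$.

Let $\mathrm{FT}$ be the connected space of tuples
$$(x_0,\dots,x_4)=\Big(x,\ y,\ \frac yx,\ \frac{1-x^{-1}}{1-y^{-1}},\ \frac{1-x}{1-y}\Big),\qquad x\ne y\ \text{ in }\ \mathbb C\setminus\{0,1\}.$$
Let $\widehat{\mathrm{FT}}_0$ be the component of its preimage in $\widehat{\mathbb C}^5$ containing the tuples $((x_k;0,0))_k$ with all $\operatorname{Im}x_k>0$. Put $\widehat{\mathrm{FT}}=\widehat{\mathrm{FT}}_0+V$, where $V\subset(\mathbb Z^2)^5$ is the group of deck transformations with
$$p_2=p_1-p_0,\quad p_4=q_1-q_0,\quad p_3=p_2+p_4,\quad q_3=q_2-q_1,\quad q_4=q_3-p_0. \tag{1}$$

Let $\mathcal P'$ be the free abelian group on $\widehat{\mathbb C}$ modulo the *five-term relations* $\sum(-1)^k\xi_k=0$, for $(\xi_k)\in\widehat{\mathrm{FT}}$. Let $\widehat{\mathcal P}$ be its quotient by the *transfer relations*
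$$(z;p,q)+(z;p',q')=(z;p,q')+(z;p',q).$$
Define
$$\nu(z;p,q)=w_0\wedge w_1\in\Lambda^2\mathbb C,$$
$$R(z;p,q)=\mathrm{Li}_2(z)+\tfrac12\log z\log(1-z)+\tfrac{\pi i}2\big(p\log(1-z)+q\log z\big)-\tfrac{\pi^2}6\in\mathbb C/\pi^2\mathbb Z.$$
Both respect the relations (Lemma 3 below). Let $\mathcal B'\subset\mathcal P'$ and $\widehat{\mathcal B}\subset\widehat{\mathcal P}$ be the kernels of $\nu$. The group $\widehat{\mathcal B}$ is the *extended Bloch group*.

The Cheeger–Chern–Simons class $\hat c=i(\mathrm{vol}+i\,\mathrm{cs})\colon H_3(G)\to\mathbb C/\pi^2\mathbb Z$ is the secondary class of the polynomial $\frac12\operatorname{tr}F^2$ (see [CS], and [GTZ] for the normalization). We use only its defining formula on trivialized bundles. If $M$ is a closed oriented 3-manifold and the flat bundle of $\rho\colon\pi_1M\to G$ has connection form $A$ in a global trivialization, then
$$\hat c(\rho_*[M])=\frac12\int_M\operatorname{tr}\big(A\wedge dA+\tfrac23A\wedge A\wedge A\big)\pmod{\pi^2}. \tag{2}$$

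**Theorem** (Neumann [N, Theorem 2.6]). *There is an isomorphism $\lambda\colon H_3(G)\to\widehat{\mathcal B}$, lifting the Bloch–Wigner cross-ratio map, such that $R\circ\lambda=\hat c$.*

### Previous proofs

Neumann constructs $\lambda$ using the combinatorics of flattenings, Pachner moves and surgery. Dupont and Zickert [DZ] replaced this construction, for $\mathrm{SL}_2(\mathbb C)$, by a formula in logarithms of determinants. Goette and Zickert [GZ] completed the $\mathrm{SL}_2$ theorem and compared it with Neumann's. Zickert [Z] gave a similar construction for $G$.

This is the simplest route to the full theorem that I know. Like Neumann's proof, it rests on five further results:

1. the Bloch–Wigner exact sequence [DS];
2. Dupont's computation of $\hat c$ up to torsion, including a reduction to $\mathrm{SL}_2(\mathbb R)$ [D];
3. the divisibility of $H_3$ [DS];
4. the evaluation of $\hat c$ on torsion classes;
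5. the computation of the kernel of the map from the extended to the ordinary pre-Bloch group [N, GZ].

Marché [M] and Freed–Neitzke [FN] give gauge-theoretic proofs of the dilogarithm formula, though not of the isomorphism. Marché builds flat connections on truncated tetrahedra and computes their variation. Freed and Neitzke use spectral networks and abelian spin Chern–Simons theory.

### What is new

The proof below uses none of the results 1–5, and no lemma from these papers. It has two main steps.

* In an arbitrary frame, the Chern–Simons form has a three-step Čech–de Rham descent that ends exactly in $R$. So there is no torsion ambiguity to remove, and no connection to construct (§3).
* We let $\mathbb C^{n+1}$ rescale configurations of vectors together with their log-determinants. The orbits are then Neumann's generators and relations. The stabilizers involve $\mathbb C$ in place of $\mathbb C^*$, so the $\mathbb Q/\mathbb Z$ of the Bloch–Wigner sequence never appears (§4).

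The argument also explains the transfer relation: omitting it corresponds to replacing $G=\mathrm{SO}_3(\mathbb C)$ by $\mathrm O_3(\mathbb C)$.

Formulas (3) and (4) below are due to Dupont and Zickert. The spectral sequence, and the use of symmetries to kill its terms, are modelled on [DS, S]. The descent follows Weil's proof of de Rham's theorem. Related Čech cocycles for the second Chern class appear in [Go, GK]. The standard facts on group homology that we use are in [B].

### A preliminary lemma

**Lemma 1.** *Every class in $H_3(G)$ is $\rho_*[M]$ for a closed oriented smooth 3-manifold $M$ and a representation $\rho\colon\pi_1M\to\mathrm{SL}_2(\mathbb C)$. Moreover, $H_2(G)$ surjects onto $\mathbb Z/2$.*

*Proof.* Consider the Serre spectral sequence of $B\mathrm{SL}_2(\mathbb C)\to BG\to K(\mathbb Z/2,2)$. The fibre has $H_1=0$, since $\mathrm{SL}_2(\mathbb C)$ is perfect. The base is simply connected, with $H_2=\mathbb Z/2$ and $H_3=0$ by the Hurewicz theorem. Hence $H_2(G)\to\mathbb Z/2$ and $H_3(\mathrm{SL}_2(\mathbb C))\to H_3(G)$ are onto. Finally, every 3-dimensional integral homology class of a space is represented by a closed oriented manifold [T]. ∎

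## 2. Logarithmic configurations

Put
$$X=(\mathbb C^2\setminus 0)/\pm1,\qquad \Gamma=\{g\in\mathrm{GL}_2(\mathbb C):\det g=\pm1\}/\pm1=G\times\mathbb Z/2.$$
The second factor is generated by the scalar $i$, and the projection onto it is $\det$. Give $\mathrm{Sym}^2\mathbb C^2$ the bilinear form with $\langle v^2,u^2\rangle=\det(v,u)^2$. Then $v\mapsto v^2$ identifies $X$ with the nonzero null vectors, and $\Gamma$ with $\mathrm O_3(\mathbb C)$.

Let $Y_n$ be the set of *configurations* $c=(v_0,\dots,v_n;(l_{ij})_{i\neq j})$, where
$$v_i\in X,\qquad l_{ij}=l_{ji}\in\mathbb C,\qquad e^{2l_{ij}}=\det(v_i,v_j)^2.$$
Let $\partial_k$ delete the index $k$, and put $\partial=\sum(-1)^k\partial_k$. The group $\Gamma_n=\Gamma\times\mathbb C^{n+1}$ acts on $Y_n$ by
$$(g,t):\qquad v_i\mapsto e^{t_i}gv_i,\qquad l_{ij}\mapsto l_{ij}+t_i+t_j.$$

For $c\in Y_3$, choose representative vectors and put $d_{ij}=\det(v_i,v_j)$. The cross-ratio $z=d_{03}d_{12}/(d_{02}d_{13})$ satisfies $1-z=d_{01}d_{23}/(d_{02}d_{13})$. Therefore
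$$w_0=l_{03}+l_{12}-l_{02}-l_{13},\qquad w_1=l_{02}+l_{13}-l_{01}-l_{23} \tag{3}$$
define a point $w(c)\in\widehat{\mathbb C}$ over $z$.

**Lemma 2.**

(a) *$\Gamma_n$ acts transitively on $Y_n$ for $n\le2$, and freely for $n\ge2$.*

(b) *The map $w$ induces a bijection $Y_3/\Gamma_3\to\widehat{\mathbb C}$.*

(c) *The set $W=\{(w(\partial_kc))_k:c\in Y_4\}$ equals $\widehat{\mathrm{FT}}$.*

*Proof.* (a) Transitivity is clear for $n=0$, and for $n=1$ after rescaling to $l_{01}=0$. Let $n\geq2$. The Gram determinant of $v_0^2,v_1^2,v_2^2$ is $2e^{2(l_{01}+l_{02}+l_{12})}\neq0$, so these vectors form a basis. Hence the $l_{ij}$ determine $c$ up to a unique element of $\Gamma$. The linear map $t\mapsto(t_i+t_j)_{i<j}$ is injective, and is bijective for $n=2$.

(b) The surjection $\mathbb C^6\to\mathbb C^2$ in (3) has kernel $\{(t_i+t_j)\}$, by dimension. This gives injectivity. For surjectivity, every $z$ is a cross-ratio, and $l_{03}$ and $l_{01}$ may be shifted by multiples of $\pi i$.

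(c) Taking cross-ratios of faces identifies $\mathrm{FT}$ with the space of five distinct points of $\mathbb{CP}^1$ modulo $G$. So two elements of $Y_4$ over the same point of $\mathrm{FT}$ differ, up to $\Gamma_4$, by shifts $l_{ij}\mapsto l_{ij}+\pi i\,n_{ij}$ with $n_{ij}\in\mathbb Z$. Substitution in (3) shows that the resulting shifts $(p_k,q_k)$ of the faces satisfy (1). All of $V$ occurs, since using only five of the $n_{ij}$ gives
$$(p_0,p_1,q_0,q_1,q_2)=(n_{14},\ n_{04},\ -n_{12},\ -n_{02},\ n_{14}-n_{01}).$$
Thus each fibre of $W\to\mathrm{FT}$ is one $V$-orbit. Since $\widehat{\mathrm{FT}}_0$ surjects onto $\mathrm{FT}$, it remains to show that $\widehat{\mathrm{FT}}_0\subset W$.

Paths in $\mathrm{FT}$ lift to $Y_4$ from any starting point, by moving the vectors and continuing the logarithms. So it suffices to find one common point. Take $v_i=(1,i)$ for $i=0,\dots,4$, with real $l_{ij}$. Every face has $p=q=0$ and $x_k\in(0,1)$. This tuple lies in $\widehat{\mathrm{FT}}_0$, because giving $y$ a small positive imaginary part, and $x$ a much smaller one, moves all five $x_k$ into the upper half-plane. ∎

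Put
$$\mu_{ijk}=l_{ij}\wedge l_{ik}+l_{ik}\wedge l_{jk}+l_{jk}\wedge l_{ij}=(l_{ik}-l_{ij})\wedge(l_{jk}-l_{ij}).$$
The basic identity is
$$w_0\wedge w_1=\mu_{123}-\mu_{023}+\mu_{013}-\mu_{012}. \tag{4}$$
To check it, put $L_1=l_{01}+l_{23}$, $L_2=l_{02}+l_{13}$ and $L_3=l_{03}+l_{12}$. The left side is $L_2\wedge L_1+L_3\wedge L_2+L_1\wedge L_3$, whose twelve terms are the twelve terms on the right.

The identity is formal, so it holds for any alternating biadditive pairing. We will also use it for the pairing of smooth functions
$$\{a,b\}=\tfrac12(b\,da-a\,db),\qquad\text{which satisfies}\quad d\{a,b\}=db\wedge da.$$

**Lemma 3.** *The function $R\colon\widehat{\mathbb C}\to\mathbb C/\pi^2\mathbb Z$ is holomorphic, with $dR=\{w_0,w_1\}$. Both $\nu$ and $R$ respect the five-term and transfer relations.*

*Proof.* Recall that $\mathrm{Li}_2(x+0i)-\mathrm{Li}_2(x-0i)=2\pi i\log x$ for $x>1$. It follows that the formula for $R$ jumps by $\pm q\pi^2$ across $(-\infty,0)$ and by $\pm p\pi^2$ across $(1,\infty)$. Differentiating gives $dR=\{w_0,w_1\}$. The transfer relations are clearly respected. By (4), $\nu w=\mu\partial$, where $\mu=\mu_{012}$. Hence $\nu w\partial=0$.

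For the same reason, the function $Rw\partial$ on $Y_4$ has zero differential. By path lifting, it suffices to show that it vanishes over points with all $x_k\in(0,1)$. For $z\in(0,1)$,
$$R(z;p,q)=R(z;0,0)+\tfrac i2\operatorname{Im}(\overline{w_0}\,w_1).$$
The last term factors through $\nu$, so its alternating sum is zero. The sum $\sum(-1)^kR(x_k;0,0)$ is constant on $0<y<x<1$. As $x\to1$ the arguments tend to $(1,y,y,0,0)$, so the constant is $\mathrm{Li}_2(1)-\pi^2/6=0$. ∎

The next lemma is a version of [N, Proposition 7.2].

**Lemma 4.** *We have $\widehat{\mathcal P}=\mathcal P'/\langle\kappa\rangle$ for an element $\kappa\in\mathcal B'$ with $2\kappa=0$. The formula $\epsilon(z;p,q)=pq \bmod 2$ defines a homomorphism on $\mathcal P'$, and $\epsilon(\kappa)=1$.*

*Proof.* Let $S$ and $T$ increase $p$ and $q$ by one. The Laurent polynomials $F(S,T)$ such that $F\xi$ vanishes in $\mathcal P'$ for all $\xi\in\widehat{\mathbb C}$ form an ideal $J$. By (3), adding $\pi i$ to $l_{ij}$ acts on $w(c)$ as
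$$S\ \ (ij=03,12),\qquad T^{-1}\ \ (ij=01,23),\qquad S^{-1}T\ \ (ij=02,13).$$

Let $\Delta_{ij}$ be the operator on $\mathbb ZY_4$ given by this shift minus the identity. In the relation $w\partial(\Delta_e\Delta_{e'}c)=0$, only faces containing both edges $e,e'$ contribute. Taking $e,e'$ to be opposite edges of the face $0123$ shows that $J$ contains $(S-1)^2$, $(T-1)^2$ and $(S-T)^2$. Hence $J$ contains $2(S-1)(T-1)$.

It follows that $\kappa(z)=(S-1)(T-1)(z;p,q)\in\mathcal P'$ is independent of $p,q$ and is killed by $2$. The transfer relators are
$$(S^m-1)(T^n-1)(z;p,q)=mn\,\kappa(z).$$
Taking $e=23$ and $e'=34$ gives $\kappa(x_0)=\kappa(x_1)$. So $\kappa=\kappa(z)$ is independent of $z$. Also $\nu(\kappa)=\pi i\wedge\pi i=0$.

All $p_k,q_k$ are even on $\widehat{\mathrm{FT}}_0$, so on $\widehat{\mathrm{FT}}$ they satisfy (1) modulo $2$. Then
$$\textstyle\sum p_kq_k\equiv p_0q_0+p_1q_1+(p_0+p_1)q_1+(q_0+q_1)p_0\equiv0 \pmod 2 .$$
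So $\epsilon$ is well defined, and clearly $\epsilon(\kappa)=1$. ∎

**Lemma 5.** *The augmented complex $\mathbb ZY_\bullet\to\mathbb Z$ is exact. It remains exact if each vertex also carries a label from a fixed nonempty set.*

*Proof.* A given cycle involves finitely many $v\in X$. Choose $v_*$ proportional to none of them, a label for $v_*$, and a logarithm of $\pm\det(v_*,v)$ for each such $v$. On configurations made from these $v$, prepending $v_*$ is an operator $h$ with $\partial h+h\partial=1$. ∎

**Definition of $\lambda$.** By Lemma 5, a free $\mathbb Z\Gamma$-resolution of $\mathbb Z$ has an augmentation-preserving equivariant chain map to $\mathbb ZY_\bullet$, unique up to homotopy. Following it by $w$ gives
$$\lambda'\colon H_3(\Gamma)\to\mathcal P'.$$
Let $\lambda$ be the composite $H_3(G)\to H_3(\Gamma)\to\mathcal P'\to\widehat{\mathcal P}$. The Bloch–Wigner map is defined in the same way from tuples of distinct points of $\mathbb{CP}^1$ and their cross-ratios. So $\lambda$ lifts it.

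## 3. The Chern–Simons integral

**Proposition 6.** *On $H_3(G)$ we have $R\circ\lambda=\hat c$ and $\epsilon\circ\lambda'=0$.*

*Proof.* Take $M$ and $\rho$ as in Lemma 1. Let $E$ be the associated flat $\mathbb C^2$-bundle. Since the Lie group $\mathrm{SL}_2(\mathbb C)$ is 2-connected, $E$ has a smooth frame $(f,f')$ of determinant one. Write
$$\nabla f=\theta f+\theta_1f',\qquad \nabla f'=\theta_2f-\theta f',\qquad A=\begin{pmatrix}\theta&\theta_2\\ \theta_1&-\theta\end{pmatrix}.$$
Flatness says that $dA=-A\wedge A$. In particular $d\theta=\theta_1\wedge\theta_2$, and (2) becomes
$$\hat c(\rho_*[M])=-\frac16\int_M\operatorname{tr}A^3=\int_M\theta\wedge d\theta. \tag{5}$$

**The cycle.** Choose a smooth triangulation of $M$ and order its vertices. Let $U_\sigma$ be the closed star of a simplex $\sigma$, which is contractible. If the triangulation is fine enough, each vertex star $U_i$ carries a parallel section $v_i$ with $\det(f,v_i)$ nowhere zero. After a small perturbation of the $v_i$, the constant $\det(v_i,v_j)$ on $U_{ij}$ is nonzero for every edge $ij$. Choose logarithms
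$$u_i=\log\det(f,v_i)\ \text{ on }U_i,\qquad l_{ij}=\log\det(v_i,v_j)\quad(i<j).$$

Each simplex of the universal cover $\widetilde M$ now carries a configuration $(v_i;l_{ij})$. This defines a $\rho$-equivariant, augmentation-preserving chain map $C_\bullet(\widetilde M)\to\mathbb ZY_\bullet$. Such a map is unique up to homotopy, since its source is free and its target is acyclic. Therefore
$$\lambda'(\rho_*[M])=\sum_\sigma\pm\, w(\sigma). \tag{6}$$
The sum is over the tetrahedra of $M$, and the sign compares the vertex order with the orientation. Our logarithms give $e^{w_0}=z$ and $e^{-w_1}=1-z$, so all $p,q$ in (6) are even. This proves $\epsilon\lambda'=0$.

**The descent.** At each point of $U_{ijk}$, the vectors $(f,v_i,v_j,v_k)$ with the chosen logarithms form a configuration, defined up to $G$. On $U_i$, $U_{ij}$ and $U_{ijk}$ respectively, put
$$\beta_i=\theta\wedge du_i,\qquad \gamma_{ij}=\{u_j-u_i,\ u_i-l_{ij}\},\qquad \phi_{ijk}=Rw(f,v_i,v_j,v_k),$$
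where $\phi_{ijk}$ is lifted continuously to $\mathbb C$. Let $\delta$ be the simplicial coboundary. We claim that
$$d\beta_i=\theta\wedge d\theta,\qquad \delta\beta=d\gamma,\qquad \delta\gamma=d\phi,\qquad (\delta\phi)_\sigma\equiv Rw(\sigma)\pmod{\pi^2}. \tag{7}$$

Since $v_i$ is parallel,
$$du_i-\theta=\frac{\det(f',v_i)}{\det(f,v_i)}\,\theta_1 .$$
Hence $d\theta\wedge(du_i-\theta)=0$, which is the first equation. Also $(du_i-\theta)\wedge(du_j-\theta)=0$, which gives
$$\beta_j-\beta_i=du_i\wedge du_j=d\gamma_{ij}.$$
The third equation is $dR=\{w_0,w_1\}$ combined with (4) for the pairing $\{\,,\}$. Indeed, $\mu(f,v_i,v_j)=-\gamma_{ij}$, and $\mu(v_i,v_j,v_k)=0$ because the $l_{ij}$ are constant. The fourth equation is the five-term relation for $f$ and the four vectors of $\sigma$. In particular, $(\delta\phi)_\sigma$ is constant on $\sigma$.

**Stokes' theorem.** Let $h_i$ be the barycentric coordinates. The Whitney form of $\sigma=i_0\cdots i_k$ is the piecewise smooth form
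$$\omega_\sigma=k!\sum_j(-1)^jh_{i_j}\,dh_{i_0}\wedge\cdots\wedge\widehat{dh_{i_j}}\wedge\cdots\wedge dh_{i_k}.$$
It restricts to zero on simplices not containing $\sigma$. With $[\tau:\sigma]$ the incidence number, these forms satisfy [W, Ch. IV]
$$\sum_i\omega_i=1,\qquad \int_\sigma\omega_\sigma=1,\qquad d\omega_\sigma=\sum_\tau[\tau:\sigma]\,\omega_\tau .$$

For a $k$-cochain $\alpha$ of $(3-k)$-forms $\alpha_\sigma$ on $U_\sigma$, put $I(\alpha)=\sum_\sigma\int_M\omega_\sigma\wedge\alpha_\sigma$. For a $k$-cochain $\alpha$ of $(2-k)$-forms, Stokes' theorem applied to $\sum\omega_\sigma\wedge\alpha_\sigma$ gives $I(d\alpha)=(-1)^{k+1}I(\delta\alpha)$. By (7),
$$\int_M\theta\wedge d\theta=I(d\beta)=-I(d\gamma)=-I(d\phi)=I(\delta\phi)\equiv\sum_\sigma\pm Rw(\sigma)\pmod{\pi^2}.$$
By (5) and (6), this says that $\hat c=R\lambda$. ∎

## 4. The isomorphism

**Proposition 7.** *The map $\lambda'$ takes $H_3(G)$ isomorphically onto a subgroup of index two in $\mathcal B'$.*

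*Proof.* Let
$$D_{n,q}=\mathbb Z[Y_n\times\Gamma_n^{\,q}].$$
The horizontal differential $\partial$ deletes indices, both in $Y_n$ and in each factor $\mathbb C^{n+1}$. It commutes with the vertical bar differential
$$\begin{aligned}
b(c;g_1,\dots,g_q)={}&(g_1c;g_2,\dots,g_q)+\sum_{k=1}^{q-1}(-1)^k(c;\dots,g_{k+1}g_k,\dots)\\
&+(-1)^q(c;g_1,\dots,g_{q-1}).
\end{aligned}$$

By Lemma 5, with labels in $\mathbb C^q$, row $q$ is a resolution of $\mathbb Z[\Gamma^q]$. So the augmentation from column $0$ to the bar complex of $\Gamma$ identifies the total homology of $D$ with $H_*(\Gamma)$. Filtering by columns gives a spectral sequence
$$E^1_{n,q}=H_q(\Gamma_n;\mathbb ZY_n)\ \Longrightarrow\ H_{n+q}(\Gamma).$$

**Step 1: the $E^2$ page.** By Lemma 2(a), $E^1_{n,q}=0$ for $n\ge2$ and $q>0$. The bottom row is
$$\mathbb Z\xleftarrow{\,0\,}\mathbb Z\xleftarrow{\,1\,}\mathbb Z\xleftarrow{\,0\,}\mathbb Z[\widehat{\mathbb C}]\longleftarrow\mathbb Z[Y_4/\Gamma_4].$$
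Thus $E^2_{3,0}=\mathcal P'$ by Lemma 2(b),(c).

The edge map $H_3(\Gamma)\to E^2_{3,0}$ is $\lambda'$. To see this, restrict to the subcomplex $\mathbb Z[Y_n\times\Gamma^q]$, which has the same total homology. It is the complex of coinvariants of the free resolution $B_\bullet\otimes\mathbb ZY_\bullet$, where $B_\bullet$ is the bar resolution. On it, the edge map is induced by the projection to $\mathbb ZY_\bullet$, followed by $w$.

Columns $0$ and $1$ are the homology of the stabilizers, by Shapiro's lemma. Put $Q=\{\pm1\}\times\mathbb C$, and define $\pi_j\colon\Gamma_n\to Q$ by $\pi_j(g,t)=(\det g,t_j)$. The stabilizers of $e_1\in Y_0$ and $(e_1,e_2;0)\in Y_1$ consist respectively of the elements
$$\left(\begin{pmatrix}e^{-t}&*\\0&\eta e^t\end{pmatrix};\ t\right)\quad\text{and}\quad\left(\begin{pmatrix}e^{-t}&0\\0&\eta e^t\end{pmatrix};\ t,-t\right),\qquad(\eta,t)\in Q.$$

The map $\pi_0$ takes the second group isomorphically onto $Q$. It takes the first onto $Q$ with kernel $N\cong\mathbb C$. An element $(1,t)\in Q$ with $e^{-2t}=2$ acts on the rational vector space $H_j(N)=\Lambda^j\mathbb C$ by $2^j$. Being central, it acts trivially on $H_*(Q;H_j(N))$. These groups therefore vanish for $j>0$, and $\pi_0$ is a homology isomorphism on the first stabilizer too.

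So $\pi_0$ identifies both columns with $H_*(Q)$, where
$$H_q(Q)=\Lambda^q\mathbb C\oplus H_q(\mathbb Z/2)\qquad(q>0).$$
On the second stabilizer, $\pi_1=r\pi_0$ with $r(\eta,t)=(\eta,-t)$. Hence $d^1=r_*-1$. This is $(-1)^q-1$ on $\Lambda^q\mathbb C$, which is invertible for odd $q$. It is zero on $H_q(\mathbb Z/2)$. The $E^2$ page therefore begins
$$\begin{array}{c|cccc}
q=3&\mathbb Z/2&\mathbb Z/2&0&0\\
q=2&\Lambda^2\mathbb C&\Lambda^2\mathbb C&0&0\\
q=1&\mathbb Z/2&\mathbb Z/2&0&0\\
q=0&\mathbb Z&0&0&\mathcal P'\\ \hline
&n=0&n=1&n=2&n=3
\end{array}$$

**Step 2: $d^2\colon\mathcal P'\to E^2_{1,1}$ is zero.** Otherwise $H_2(\Gamma)$ would be a quotient of $\Lambda^2\mathbb C$, hence divisible. But $G$ is perfect, so $H_2(\Gamma)=H_2(G)$ by the Künneth formula, and this group surjects onto $\mathbb Z/2$ by Lemma 1.

It follows that $H_2(G)$ has a divisible subgroup of index two. Thus
$$H_2(G)\otimes\mathbb Z/2=\mathbb Z/2. \tag{8}$$

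**Step 3: $E^\infty_{3,0}=\mathcal B'$.** We compute $d^3\colon\mathcal P'\to E^3_{0,2}=\Lambda^2\mathbb C$. Define $\Lambda^2\mathbb C$-valued functions on $D_{2,0}$, $D_{1,1}$ and $D_{0,2}$, independent of the $\Gamma$-components, by
$$\begin{aligned}
\mu(c)&=(l_{02}-l_{01})\wedge(l_{12}-l_{01}),\\
\mu'(c;s)&=(s_1-s_0)\wedge l_{01}-s_0\wedge s_1,\\
\mu''(c;s,t)&=t_0\wedge s_0.
\end{aligned}$$
Expanding gives
$$\mu(sc)-\mu(c)=\mu'_{12}-\mu'_{02}+\mu'_{01},\qquad\text{where }\ \mu'_{ij}=(s_j-s_i)\wedge l_{ij}-s_i\wedge s_j,$$
$$\mu'(sc;t)-\mu'(c;s+t)+\mu'(c;s)=t_1\wedge s_1-t_0\wedge s_0.$$
That is, $\mu b=\mu'\partial$ and $\mu'b=\mu''\partial$.

A class in $E^3_{3,0}$ is represented by chains $a_n\in D_{n,3-n}$ with $\partial a_3=ba_2$ and $\partial a_2=ba_1$. Its image under $d^3$ is $\pm[\partial a_1]$. By (4),
$$\nu(wa_3)=\mu(\partial a_3)=\mu'(\partial a_2)=\mu''(\partial a_1).$$
The class $s\wedge t\in H_2(\mathbb C)$ is represented by the bar cycle $[s|t]-[t|s]$, so $\mu''$ induces multiplication by $\pm2$ on $\Lambda^2\mathbb C$. Hence $\nu=\pm2d^3$. Since $\Lambda^2\mathbb C$ is torsion-free, $\ker d^3=\mathcal B'$.

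**Step 4: $E^\infty_{1,2}=0$.** Reverse the indices $0,\dots,n$ in $D_{n,q}$ and multiply by $(-1)^{n(n+1)/2}$. This is an automorphism of the double complex. It is the identity on column $0$, so it commutes with the augmentation. It therefore acts trivially on $H_*(\Gamma)$ and on $E^\infty$.

On $E^1_{1,2}=\Lambda^2\mathbb C$ it acts as $-r_*=-1$. So $E^\infty_{1,2}$ is killed by $2$. It is also a quotient of the divisible group $\Lambda^2\mathbb C$, so it is zero.

**Step 5: conclusion.** By Steps 1–4, $\lambda'$ maps $H_3(\Gamma)$ onto $\mathcal B'$ with kernel $E^\infty_{0,3}$. This kernel is the image of $H_3(\{\pm1\})$ under $\eta\mapsto\operatorname{diag}(1,\eta)$, which is a section of $\det$. Hence $\lambda'$ restricts to an isomorphism
$$\ker\big({\det}_*\colon H_3(\Gamma)\to H_3(\mathbb Z/2)\big)\ \xrightarrow{\ \cong\ }\ \mathcal B'. \tag{9}$$
By the Künneth formula and (8), the left side is
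$$H_3(G)\oplus\big(H_2(G)\otimes\mathbb Z/2\big)=H_3(G)\oplus\mathbb Z/2. \qquad ∎$$

**Proof of the Theorem.** By Proposition 7, $\lambda'$ embeds $H_3(G)$ in $\mathcal B'$ with index two. By Proposition 6, $\epsilon$ vanishes on the image. By Lemma 4, $\epsilon(\kappa)=1$ and $2\kappa=0$. Therefore
$$\mathcal B'=\lambda'(H_3(G))\oplus\langle\kappa\rangle .$$
So $\lambda\colon H_3(G)\to\mathcal B'/\langle\kappa\rangle=\widehat{\mathcal B}$ is an isomorphism. It lifts the Bloch–Wigner map by construction, and $R\circ\lambda=\hat c$ by Proposition 6. ∎

## 5. Remarks

These remarks are not used in the proof.

1. Our $\lambda$ coincides with Neumann's. Both lift the Bloch–Wigner map and have the same composite with $R$. Moreover, $R$ is injective on the kernel of the map from $\widehat{\mathcal P}$ to the ordinary pre-Bloch group [N, proof of Proposition 7.4].

2. Equation (9) identifies the extended Bloch group without the transfer relation as $H_3(\mathrm O_3(\mathbb C))/H_3(\mathrm O_1(\mathbb C))$. Its extra $\mathbb Z/2$ comes from the Künneth term $H_2(G)\otimes\mathbb Z/2$, that is, from the double cover $\mathrm{SL}_2(\mathbb C)\to G$.
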